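\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathrm{op}K_T}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title[The Chang-Skjelbred property without resolution]
{The Chang-Skjelbred property in operational $K$-theory
without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of Gonzales' localization, Chang-Skjelbred
and GKM theorems for the equivariant operational $K$-theory of schemes
with an action of a torus $T$. There is no reduction to the smooth case:
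we use neither resolution of singularities, nor descent for envelopes,
nor the theorem of Vezzosi and Vistoli. Instead, passing from $T$ to
$T\times T$ turns the problem into one about divisibility of Laurent
polynomials. The proof works over $\Z$ and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Chang and Skjelbred \cite{CS} discovered that, under a freeness
hypothesis, the equivariant cohomology of a space with an action of a
torus $T$ is determined by the orbits of dimension at most one. When
there are finitely many such orbits, this becomes the description by
congruences due to Goresky, Kottwitz and MacPherson \cite{GKM}. For
smooth varieties, Brion \cite{Br} proved an analogue for rational Chow
groups, and Vezzosi and Vistoli proved one for algebraic $K$-theory.
For the Grothendieck ring $K_T(X)$ of equivariant vector bundles, the
latter reads as follows.

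\medskip

\noindent{\bf The smooth case} (\cite[Theorem 2]{VV}){\bf .}
{\em If $X$ is smooth and complete, then $K_T(X)\to K_T(X^T)$ is
injective. A class on $X^T$ extends to $X$ as soon as it extends to
$X^H$ for each subtorus $H$ of codimension one.}

\medskip

The second assertion is called the Chang-Skjelbred property, or CS
property. On singular schemes one replaces $K_T(X)$ by the operational
ring $\K(X)$ of Anderson and Payne \cite{AP}, who computed it for toric
varieties. In characteristic zero, Gonzales
\cite[Proposition 3.7 and Theorems 4.1, 4.4, 5.4]{Go} proved the
following general results.

\begin{enumerate}[(I)]
\item For any $T$-scheme $X$ and any prime $\mathfrak p$ of the
representation ring $R(T)$, with support $T_{\mathfrak p}$, restriction
is an isomorphism
$\K(X)_{\mathfrak p}\simeq\K(X^{T_{\mathfrak p}})_{\mathfrak p}$
(Theorem \ref{loc.thm} below).
\smallskip
\item If $X$ is complete, then $\K(X)\to\K(X^T)$ is injective and the CS
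property holds (Theorem \ref{cs.thm}).
\smallskip
\item If $X$ is a complete $T$-skeletal variety, then $\K(X)$ is the ring
of piecewise exponential functions on $X$ (Theorem \ref{gkm.thm}).
\end{enumerate}

\smallskip

The proofs in \cite{Go} are brief reductions to substantial theorems.
Equivariant resolution of singularities provides a smooth envelope of
$X$. Gillet-Kimura descent, obtained in \cite{AP} from the $K$-theory of
simplicial schemes, compares $X$ with this envelope. Poincar\'e duality
identifies the operational ring of the envelope with $K_T$. Finally one
quotes Thomason's concentration theorem \cite{Th2} and the smooth case
above, which itself rests on specialization maps in higher $K$-theory
and on the Bia{\l}ynicki-Birula decomposition.

In this paper we prove (I), (II) and (III) with none of these results.
We need only the formal properties of equivariant coherent sheaves and
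Sumihiro's theorems, on which the earlier proof also relies, together
with the existence of the Hilbert scheme. In particular, the hypothesis
on the characteristic disappears.

\medskip

The idea is easiest to see when $X$ is smooth and complete. Restriction
to a subtorus is surjective on Grothendieck groups of coherent sheaves.
So the class of the diagonal of $X\times X$ lifts to a
$T\times T$-equivariant class $\delta$, even though the diagonal is not
in general $T\times T$-stable. The first copy of $T$ acts trivially on
the second copy of $X$, and we obtain an $R(T)$-linear map
$$
K_T(X)\longrightarrow R(T)\otimes_\Z K_T(X),\qquad
\xi\longmapsto \mathrm{pr}_{2*}(\mathrm{pr}_1^*\xi\cdot\delta).
$$
Restricting to the diagonal torus shows that it is a section of the
multiplication map. Thus $K_T(X)$ is a direct summand of a module of
Laurent polynomials. In such a module it is easy to remove the
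denominators produced by localization, and this gives (II).
Section 3 carries out the same construction for operational classes on
any complete $T$-scheme.

\medskip

Several ingredients have a history. Deducing the CS property from
localization and a divisibility argument goes back to \cite{CS}; compare
\cite[Section 3]{Br} and, for integral $K$-theory,
\cite[Section 5]{VV}. Recovering an operator by pushing forward along
graphs is the device behind Kronecker duality for linear varieties
(\cite{FMSS}, \cite{To}, \cite[Section 6]{AP}). The work closest to ours
in spirit is \cite{Go2}, where that duality yields a localization theorem
for the Chow cohomology of $T$-linear schemes, independently of
resolution. Those duality arguments need a K\"unneth formula, which fails
for general $X$. Our contribution is to replace it by the passage to
$T\times T$. Lemma \ref{conc.lem} is the usual argument for the
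concentration theorem \cite{Th2}, keeping track of the annihilator. A
bivariant localization theorem, in characteristic zero, appears in
\cite{AGP}.

\section{Conventions and Notation}

\subsection*{Conventions}
The ground field $k$ is algebraically closed, of any characteristic.
Schemes are separated and of finite type over $k$. Varieties are reduced,
but may be reducible. Subgroups, kernels and stabilizers are
scheme-theoretic. Morphisms are equivariant.

\subsection*{Notation}
Let $T$ be a torus with character group $\Delta$, so that
$R(T)=\Z[\Delta]$ has basis $\{e^\chi\}_{\chi\in\Delta}$. For a closed
subgroup $H\subset T$, let $S_H\subset R(T)$ be the multiplicative set
generated by the elements $1-e^\chi$ with $\chi$ nontrivial on $H$, and
let $i_H:X^H\to X$ be the inclusion of the fixed subscheme. We write
$K^T_i(Y)$ for the $K$-groups of equivariant coherent sheaves on $Y$, and
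$K^T(Y)=K^T_0(Y)$.

By an {\em operation} $K^T(Y)\to K^T(Y')$ we mean a proper pushforward, a
flat pullback, or the refined Gysin map of a regular embedding. A class
$c\in\K(X)$ is a family of endomorphisms $c_f$ of $K^T(Y)$, one for each
$f:Y\to X$, that commutes with the operations between schemes over $X$
\cite[Section 4]{AP}. We often drop the subscript $f$. Each $c_f$ is
$R(T)$-linear: multiplication by $1-e^\chi$ equals $z^!z_*$, where $z$ is
the zero section of $Y\times\A^1$ for a suitable linear action on $\A^1$.
An equivariant vector bundle defines an operational class by tensor
product.

\smallskip

We use the following standard facts, for arbitrary tori.

\begin{enumerate}[(a)]
\item For $Z\subset Y$ closed and invariant, there is a long exact
sequence of $R(T)$-modules
$$
\cdots\to K_1^T(Y\setminus Z)\to K^T(Z)\to K^T(Y)\to
K^T(Y\setminus Z)\to0.
$$
Moreover, $K^T(Y\times\A^1)\simeq K^T(Y)$ for a linear action on $\A^1$,
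and $K^T(Y\times T/H)\simeq K^H(Y)$ \cite{Th1}.
\smallskip
\item Operations commute with restriction along homomorphisms of tori,
and with proper pushforward in fiber squares \cite[Sections 2, 3]{AP}.
\smallskip
\item The $R(T)$-module $K^T(Y)$ is generated by the classes $[\OO_V]$ of
the invariant integral closed subschemes $V\subset Y$. If a second torus
$T'$ acts trivially on $Y$, then
$K^{T'\times T}(Y)=R(T')\otimes_\Z K^T(Y)$ \cite[Section 2]{AP}.
\smallskip
\item A nonempty $T$-scheme has a nonempty invariant affine open subset.
An integral $T$-scheme $V$ admits a proper birational map $V'\to V$,
where $V'$ is an invariant integral locally closed subscheme of a
projective space with $T$-action \cite[Corollary 2, Theorems 1, 2]{Su}.
\end{enumerate}

\smallskip

By (a), the groups $K^T$ are insensitive to nilpotents, so
$\K(X)=\K(X_{\rm red})$. By (c), $\K(pt)=R(T)$, since each $\OO_V$ is a
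flat pullback from the point.

\section{Doubling the torus in equivariant operational $K$-theory}

Fix a $T$-scheme $X$ and put $\Gamma=T\times T$. We let $\Gamma$ act on
$X$ through the first factor, and on a variable $T$-scheme $Y$ through
the second. We regard $R(\Gamma)$-modules as $R(T)$-modules
{\em through the first factor}. By (c),
\begin{equation}\label{laurent.eq}
K^\Gamma(Y)=R(T)\otimes_\Z K^T(Y),
\end{equation}
with $R(T)$ acting on the left factor only.

For a $\Gamma$-scheme $W$ and $n\geq1$, let $W_n$ denote $W$ with $T$
acting through $t\mapsto(t,t^n)$, and let
$$\rho_n:K^\Gamma(W)\to K^T(W_n)$$
be the restriction map. It is $R(T)$-linear. Note that $X_n=X$ for all
$n$, and $Y_1=Y$. The first part of the next lemma is well known; see
\cite{Me}.

\begin{lem}\label{res.lem}
\begin{enumerate}[\upshape(i)]
\item The map $\rho_1$ is surjective, with kernel $I\cdot K^\Gamma(W)$,
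where $I$ is the kernel of $\rho_1:R(\Gamma)\to R(T)$.
\item If $\omega\in K^\Gamma(Y)$ and $\rho_n\omega=0$ for all $n$, then
$\omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D=\ker\chi$ be a subtorus of codimension one in $\Gamma$, and
let $\Gamma$ act on $\A^1$ by $\chi$. By (a), the exact sequence of
$W\times\{0\}\subset W\times\A^1$ reads
$$
K^\Gamma(W)\xrightarrow{\,1-e^{-\chi}\,}K^\Gamma(W)\longrightarrow
K^D(W)\longrightarrow0.
$$
Repeat this along a chain of subtori ending at the diagonal.

(ii) Write $\omega=\sum e^\chi\otimes\omega_\chi$ as in
\eqref{laurent.eq}. Choose $n$ so that the finitely many characters in
the sum are distinct modulo $n\Delta$, that is, distinct on the
$n$-torsion subgroup $T[n]$. This subgroup acts trivially on $Y_n$, and
$T/T[n]\simeq T$. Taking $T[n]$-invariants is therefore an exact functor
from equivariant sheaves on $Y_n$ to equivariant sheaves on $Y$. It sends
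$e^{-\chi}\rho_n\omega$ to $\omega_\chi$.
\end{proof}

The only geometric step is the classical flattening by means of a Hilbert
scheme (cf.\ \cite[I.5.2]{RG}).

\begin{lem}\label{flat.lem}
The $R(\Gamma)$-module $K^\Gamma(X\times Y)$ is generated by classes
$g_*[\OO_{\tilde V}]$, where $g:\tilde V\to X\times Y$ is proper and the
induced map $\tilde V\to X$ factors $\Gamma$-equivariantly as
$$\tilde V\xrightarrow{\;q\;}Z\longrightarrow X,$$
with $q$ flat and $1\times T$ acting trivially on $Z$.
\end{lem}

\begin{proof}
Let $V\subset X\times Y$ be an invariant integral closed subscheme. It
suffices to find such a $g$ with $\tilde V$ integral and birational onto
$V$. Indeed, $g_*[\OO_{\tilde V}]-[\OO_V]$ then comes from an invariant
closed subscheme of smaller dimension, by (a), and we conclude by (c) and
induction on dimension.

Take $V'\to V$ as in (d), with $V'$ locally closed in a projective space
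$\PP$. Let $\bar V\subset X\times\PP$ be the closure of the graph of
$V'\to X$; it contains $V'$ as an open subset. Let $B\subset X$ be the
image of $\bar V$. The largest open subset $B^\circ\subset B$ over which
$\bar V$ is flat is dense and invariant, and the fibers of $\bar V$
define an equivariant map from $B^\circ$ to a Hilbert scheme $\Hilb$ of
$\PP$. Let $Z\subset B\times\Hilb$ be the closure of its graph. Since
$\Hilb$ is projective \cite{Gr}, the map $Z\to B$ is proper and
birational. The group $1\times T$ acts trivially on $B^\circ$, hence on
$Z$.

Let $F\subset Z\times\PP$ be the pullback of the universal family. It is
flat over the integral scheme $Z$ and agrees with $\bar V$ over
$B^\circ$. So $F$ is integral, and maps properly and birationally onto
$\bar V$. Let $\tilde V$ be the preimage of $V'$ in $F$.
\end{proof}

\begin{dfn}
Let $N(X)$ be the $R(T)$-module of families $d=(d_Y)$ of
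$R(\Gamma)$-linear maps
$$d_Y:K^\Gamma(X\times Y)\to K^\Gamma(Y),$$
one for each $T$-scheme $Y$, that commute with the operations in the
variable $Y$.
\end{dfn}

\begin{prop}\label{summand.prop}
If $X$ is complete, then $\K(X)$ is a direct summand of $N(X)$. That is,
there are $R(T)$-linear maps
$$
\K(X)\xrightarrow{\;c\,\mapsto\,\hat c\;}N(X)
\xrightarrow{\;d\,\mapsto\,d^\flat\;}\K(X)
$$
whose composite is the identity.
\end{prop}

\begin{proof}
Let $c\in\K(X)$. The projection $\pi:X\times Y\to Y$ is proper, and $c$
acts on $K^T(X\times Y_n)$ through the projection to $X$. We claim that
for each $\eta\in K^\Gamma(X\times Y)$ there is a unique
$\hat c_Y(\eta)\in K^\Gamma(Y)$ such that
\begin{equation}\label{hat.eq}
\rho_n\big(\hat c_Y(\eta)\big)=\pi_*\,c(\rho_n\eta)
\qquad\text{for all }n\geq1.
\end{equation}
Uniqueness is Lemma \ref{res.lem}(ii). The $\eta$ for which a solution
exists form an $R(\Gamma)$-submodule, on which the solution is
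$R(\Gamma)$-linear. So we may assume that $\eta=g_*q^*[\OO_Z]$, as in
Lemma \ref{flat.lem}. The $T$-scheme $Z_n$ does not depend on $n$. Let
$\zeta\in K^\Gamma(Z)$ be obtained from $c[\OO_Z]\in K^T(Z)$ by letting
$\Gamma$ act through its first factor. Then $\rho_n\zeta=c[\OO_Z]$ for
all $n$. Since $c$ commutes with $g_*$ and $q^*$,
$$
\pi_*\,c(\rho_n\eta)=\pi_*g_*q^*\,c[\OO_Z]=\rho_n(\pi_*g_*q^*\zeta),
$$
and the claim follows.

The maps $\rho_n$, $\pi_*$ and $c$ commute with the operations in $Y$. By
uniqueness so does $\hat c$, whence $\hat c\in N(X)$. Uniqueness also
shows that $c\mapsto\hat c$ is $R(T)$-linear, because every $\rho_n$ is.

Now let $d\in N(X)$. By Lemma \ref{res.lem}(i), $d_Y$ descends to a map
$$d'_Y:K^T(X\times Y)\to K^T(Y),\qquad d'_Y\rho_1=\rho_1d_Y.$$
These maps commute with the operations in $Y$, since $\rho_1$ is
surjective. For $f:Y\to X$, let $\gamma_f:Y\to X\times Y$ be the graph,
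and put $d^\flat_f=d'_Y\gamma_{f*}$. The closed embedding $\gamma_f$ is
the base change of the diagonal of $X$ along ${\rm id}\times f$. By (b),
the maps $\gamma_{f*}$ commute with the operations over $X$, so
$d^\flat\in\K(X)$. Clearly $d\mapsto d^\flat$ is $R(T)$-linear. Finally,
\eqref{hat.eq} with $n=1$ gives
$$(\hat c)^\flat_f=\pi_*\,c\,\gamma_{f*}=\pi_*\gamma_{f*}\,c_f=c_f.
\qedhere$$
\end{proof}

\section{Localization and the Chang-Skjelbred property}

\begin{lem}\label{conc.lem}
Let $H\subset T$ be a closed subgroup and $U$ a $T$-scheme with
$U^H=\emptyset$. There is a single $s\in S_H$ that annihilates
$K_i^T(Y)$ for all $i$ and all $T$-schemes $Y$ over $U$.
\end{lem}

\begin{proof}
We use Noetherian induction, taking $s=1$ if $U$ is empty. Otherwise
choose a nonempty invariant affine open subset. Its $H$-fixed subscheme
is cut out by the eigenfunctions whose weight is nontrivial on $H$. As
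that subscheme is empty, one such function $\varphi$, of weight $\chi$,
is invertible on a nonempty invariant open subset $U'$. On any $T$-scheme
over $U'$, the function $\varphi$ gives a natural isomorphism between a
sheaf and its twist by $\chi$, so $1-e^\chi$ annihilates the $K$-groups.
If $s'$ works for $U\setminus U'$, then $(1-e^\chi)s'$ works for $U$,
by (a).
\end{proof}

The {\em support} of a prime $\mathfrak p\subset R(T)$ is the common
kernel $T_{\mathfrak p}$ of the characters $\chi$ with
$1-e^\chi\in\mathfrak p$ \cite{Th2}. In particular,
$S_{T_{\mathfrak p}}$ does not meet $\mathfrak p$.

\begin{thm}\label{loc.thm}
Let $X$ be any $T$-scheme and $H\subset T$ a closed subgroup. Then some
element of $S_H$ annihilates the kernel and the cokernel of
$$i_H^*:\K(X)\to\K(X^H).$$
Hence $\K(X)_{\mathfrak p}\simeq\K(X^{T_{\mathfrak p}})_{\mathfrak p}$
for every prime $\mathfrak p\subset R(T)$.
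\end{thm}

\begin{proof}
Take $s$ as in Lemma \ref{conc.lem}, for $U=X\setminus X^H$. Given
$f:Y\to X$, let $j:f^{-1}(X^H)\to Y$ be the inclusion. By (a), $s$
annihilates the kernel and the cokernel of $j_*$. Thus for
$\xi\in K^T(Y)$ we can write $s\xi=j_*\eta$, and $s\eta$ depends only on
$\xi$.

If $i_H^*c=0$, then $s\,c(\xi)=j_*c(\eta)=0$. So $s$ annihilates the
kernel of $i_H^*$.

Given $u\in\K(X^H)$, define $c_f(\xi)=j_*u(s\eta)$. An operation
$\theta$ over $X$ commutes with $j_*$ by (b), so
$s\,\theta\xi=j_*\theta\eta$ and
$c(\theta\xi)=j_*u(s\,\theta\eta)=\theta c(\xi)$. Hence $c\in\K(X)$. When
$f$ factors through $X^H$, the map $j$ is the identity and $c_f=s^2u_f$.
So $s^2$ annihilates the cokernel of $i_H^*$.
\end{proof}

To remove denominators we need one fact about Laurent polynomials.

\begin{lem}\label{div.lem}
Let $A$ be an abelian group, $P=R(T)\otimes_\Z A$, and $s\in S_T$.
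\begin{enumerate}[\upshape(i)]
\item Multiplication by $s$ is injective on $P$.
\item Let $p\in P$. Suppose that for each subtorus $H$ of codimension one
there is $s_H\in S_H$ with $s_Hp\in sP$. Then $p\in sP$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\psi$ has infinite order in an abelian group $M$, then $1-e^\psi$ is
injective on $\Z[M]\otimes A$, because no nonempty finite subset of $M$
is stable under translation by $\psi$. This gives (i).

For (ii), we induct on the number of factors of $s$, the case $s=1$ being
trivial. Write $s=(1-e^\chi)s'$, and let $H$ be the subtorus of
codimension one on which $\chi$ is trivial. A character that is
nontrivial on $H$ has infinite order in $\Delta/\Z\chi$. So $s_H$ is
injective on $P/(1-e^\chi)P=\Z[\Delta/\Z\chi]\otimes A$, and therefore
$p=(1-e^\chi)p'$ for some $p'\in P$. By (i), the hypothesis holds for
$p'$ and $s'$. Hence $p'\in s'P$.
\end{proof}

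\begin{thm}\label{cs.thm}
Let $X$ be a complete $T$-scheme. Then $i_T^*:\K(X)\to\K(X^T)$ is
injective, and
$$
{\rm Im}\,i_T^*=\bigcap_H{\rm Im}\big[\K(X^H)\to\K(X^T)\big],
$$
the intersection being over the subtori $H\subset T$ of codimension one.
\end{thm}

\begin{proof}
By \eqref{laurent.eq}, Lemma \ref{div.lem} applies to every
$K^\Gamma(Y)$. So the elements of $S_T$ act injectively on $N(X)$, and
hence on $\K(X)$, by Proposition \ref{summand.prop}. The same holds for
the complete scheme $X^T$. Theorem \ref{loc.thm} now shows that $i_T^*$
is injective.

Its image clearly lies in the intersection. Conversely, let $u$ belong to
the intersection. Theorem \ref{loc.thm} provides $s\in S_T$,
$s_H\in S_H$ and $a,a_H\in\K(X)$ with
$$i_T^*a=su,\qquad i_T^*a_H=s_Hu.$$
By injectivity, $s_Ha=sa_H$, and so $s_H\hat a=s\,\widehat{a_H}$ for all
$H$. By Lemma \ref{div.lem}, every value of every $\hat a_Y$ is uniquely
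divisible by $s$. By this uniqueness, the maps $d_Y=\hat a_Y/s$ are
$R(\Gamma)$-linear and commute with the operations. Thus $d\in N(X)$ and
$s\,d^\flat=(\hat a)^\flat=a$. It follows that $s\,(i_T^*d^\flat-u)=0$,
whence $u=i_T^*d^\flat$.
\end{proof}

\section{GKM theory}

A complete $T$-variety $X$ is {\em $T$-skeletal} if it has only finitely
many orbits of dimension at most one. In that case
$\K(X^T)=\bigoplus_{x\in X^T}R(T)$. Each one-dimensional orbit $O$ is a
copy of $\Gm$ on which $T$ acts by a character $\chi_O$, determined up to
sign. The inclusion of $O$ extends to an equivariant map $\PP^1\to X$.
The images of $0$ and $\infty$ are fixed points $x_O$ and $y_O$, which
may coincide.

\begin{dfn}
The ring $PE_T(X)$ of {\em piecewise exponential functions} consists of
the tuples $(f_x)\in\bigoplus_{x\in X^T}R(T)$ such that
$f_{x_O}\equiv f_{y_O} \bmod (1-e^{\chi_O})$ for every one-dimensional
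orbit $O$.
\end{dfn}

\begin{thm}\label{gkm.thm}
If $X$ is a complete $T$-skeletal variety, then $i_T^*$ maps $\K(X)$
isomorphically onto $PE_T(X)$.
\end{thm}

\begin{proof}
Injectivity is part of Theorem \ref{cs.thm}. Let $c\in\K(X)$ restrict to
$(f_x)$, and consider the map $\PP^1\to X$ attached to an orbit $O$. The
coordinate of $\PP^1$ identifies the ideal sheaf of $\infty$ with the
twist of the ideal sheaf of $0$ by $\chi=\pm\chi_O$. Hence
$$[\OO_\infty]-e^\chi[\OO_0]=(1-e^\chi)[\OO_{\PP^1}]$$
in $K^T(\PP^1)$. Applying $c$ and pushing forward to a point, we get
$f_{y_O}-e^\chi f_{x_O}\in(1-e^\chi)R(T)$. So $(f_x)\in PE_T(X)$.

Conversely, let $(f_x)\in PE_T(X)$. Constant tuples lie in the image of
$i_T^*$. After adding one, we may assume that each $f_x$ is the class of
a representation $E_x$. Let $C\subset X$ be the closed subvariety formed
by the orbits of dimension at most one. For $x\in X^T$, let $U_x$ be the
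union of the orbits in $C$ whose closure contains $x$. The $U_x$ form an
invariant open cover of $C$, and no point lies in three of them. For
$x\neq y$, the intersection $U_x\cap U_y$ is the disjoint union of the
orbits $O$ joining $x$ and $y$, each of which is open in $C$.

For such an orbit $O\simeq T/\ker\chi_O$, the congruence says that $E_x$
and $E_y$ are isomorphic as representations of $\ker\chi_O$.
Equivalently, $O\times E_x$ and $O\times E_y$ are isomorphic equivariant
bundles. There is no cocycle condition to check, so the bundles
$U_x\times E_x$ glue to an equivariant vector bundle on $C$. Its class in
$\K(C)$ restricts to $(f_x)$. Since $C$ contains $(X^H)_{\rm red}$ for
every subtorus $H$ of codimension one, Theorem \ref{cs.thm} shows that
$(f_x)$ extends to $X$.
\end{proof}

\section{Further remarks}

\noindent(1) {\em The smooth case.} If $X$ is smooth, then
$\K(X)=K_T(X)$ \cite[Corollary 4.5]{AP}. So the theorem of Vezzosi and
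Vistoli, in the form quoted in the Introduction, is a consequence of
Theorem \ref{cs.thm}. Their full result also covers higher $K$-groups and
diagonalizable groups, which we have not considered.

\medskip

\noindent(2) {\em Group embeddings.} The description of the operational
$K$-theory of projective group embeddings in \cite[Theorem 6.2]{Go} is an
application of (II) and (III) to the known list of invariant curves of
these varieties. That deduction is unchanged, and we do not repeat it.

\end{document}
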